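\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\def\P{{\rm P}}
\def\E{{\rm E}}
\def\Z{{\mathbb Z}}
\def\vp{\varphi}
\begin{document}
\title{Convoys and bound states in non-integrable\\ multispecies zero-range processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract}
We study the stationary state of the totally asymmetric zero-range process with a continuum of priority classes, for any jump rate whose increments decay geometrically. Apart from a one-parameter family, these models have no known exact solution. We prove that the particles nevertheless gather into infinite convoys of exactly equal class: the mean number of classes on $n$ consecutive sites lies between $cn^{1/2}$ and $Cn^{39/40}$. It follows that, at almost every background density, second-class particles stay bound to one another as their own density tends to zero. The proof treats the sites as priority queues in series, and compares the counters of different classes through a variational formula valid up to logarithmic errors.

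\section{Introduction}

The zero-range process was introduced by Spitzer \cite{Spitzer} together with the exclusion process. In its totally asymmetric version a site holding $n$ particles passes one to its right neighbour at rate $g(n)$, so the lattice is a line of queues in series. The model has product stationary measures \cite{Jackson,Andjel}. When two copies with different densities are run with the same clocks, the excess particles move as second-class particles, and the joint stationary measure is in general far from a product.

For the totally asymmetric exclusion process this measure was found in matrix product form by Derrida, Janowsky, Lebowitz and Speer \cite{DJLS}. They discovered that second-class particles form a bound state, in which the probability of a separation $n$ decays like $n^{-3/2}$. The constructions of Ferrari, Fontes and Kohayakawa \cite{FFK}, Angel \cite{Angel} and Ferrari and Martin \cite{FM} explain the effect. Second-class particles are the unused services of a queue, and when they are rare the queue is nearly critical, so they come in bursts. With a continuum of classes the effect is more striking. Amir, Angel and Valk\'o \cite{AAV} showed that every particle belongs to an infinite \emph{convoy} of particles with precisely the same class. Martin \cite{Martin} proved this for partially asymmetric exclusion. Amir, Busani, Gon\c{c}alves and Martin \cite{ABGM} treated the zero-range process with constant rate.

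All these results rest on an exact description of the multispecies measure. For the zero-range process such a description is known when $g(n)$ is proportional to $1-q^n$ (see e.g.\ \cite{ANP}), and these are also the rates singled out by the Bethe ansatz \cite{Pov}. Bal\'azs, Komj\'athy and Sepp\"al\"ainen \cite{BKS} proved that the $t^{1/3}$ order of current fluctuations extends to a much larger family of rates. Convoys, however, are a property at the scale of the lattice, which fluctuation exponents do not decide. To our knowledge it has remained open whether they survive in a particle system without an exact solution. The parallel question in last-passage percolation is the jump condition of Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS}. It follows from \cite{FS} for exponential weights and has recently been obtained for uniform weights (see \cite{Unif} and references therein). Those models have an exact variational structure, which the models below lack.

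We consider the family of rates of \cite{BKS}, namely
\begin{equation}\label{rates}
g(n)=\gamma_1+\dots+\gamma_n,\qquad 0\le\gamma_{k+1}\le q\gamma_k,\qquad \sum_{k\ge1}\gamma_k=1,
\end{equation}
for some $0<q<1$. The last condition only fixes the unit of time. For example, $\gamma_1=2/3$, $\gamma_2=1/3$ describes queues with one fast and one slow server. Each particle has a class, and smaller classes have priority. Each site of $\Z$ has a clock which rings at rate 1, and each ring carries an independent mark, equal to $k$ with probability $\gamma_k$. The rule is
\begin{equation}\label{rule}
\text{ring at $x$ with mark $k$:}\quad\text{the particle ranked $k$th at $x$, if any, moves to $x+1$.}
\end{equation}

Our purpose is to prove that convoys and bound states occur for every rate (\ref{rates}). Of the multispecies measure we use only its stationarity, its translation invariance and its single-species marginals.

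In section 2 we define the stationary state, state the results and recall the constant rate case. In section 3 we derive an approximate variational formula, and in section 4 we study its minimisers. In section 5 we show that two neighbouring ranges of classes segregate. In section 6 we apply this repeatedly to obtain the results, and section 7 contains a discussion.

\section{The Multispecies Zero-Range Process}

\subsection{Stationary States}

For a fugacity $0<\vp<1$, let $\nu_\vp$ be the measure under which the occupation numbers $\eta(x)$ are independent, with
\[
\P(\eta(x)=n)=\frac1{Z(\vp)}\frac{\vp^n}{g(1)\cdots g(n)}\;.
\]
These variables have exponential tails, and $\E g(\eta(x))=\vp$. We write $\rho(\vp)$ for their mean and $\sigma^2=\vp\rho'(\vp)$ for their variance. We use two known facts.
\begin{enumerate}
\item The measure $\nu_\vp$ is stationary on $\Z$. It is also stationary on a finite segment fed at its left end by Poisson arrivals of rate $\vp$ \cite{Jackson,Andjel}.
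\item Since $g$ is concave and not linear, the current $\vp$ has strictly negative second derivative as a function of $\rho$ \cite[Appendix]{BKS}. Thus the characteristic speed $v(\vp)=1/\rho'(\vp)$ is smooth and positive, with $v'<0$.
\end{enumerate}

Fix $0<\vp_-<\vp_+<1$. By a \emph{multispecies stationary state} we mean a random family of configurations $\eta^\vp$, $\vp_-\le\vp\le\vp_+$, with the following properties. It is nondecreasing and right-continuous in $\vp$. Each $\eta^\vp$ has law $\nu_\vp$. The joint law is invariant under translations, and under the evolution in which all members use the same clocks and marks.

Such a state exists. Start from an ordered translation invariant coupling of the $\nu_\vp$ for a countable dense set of $\vp$, and average its law over time. Since the marginals stay fixed, we may take a subsequential limit, and then extend by right-continuity. Our results hold for every such state.

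A jump of $\vp\mapsto\eta^\vp(x)$ represents particles at $x$, whose \emph{class} is the position of the jump. The particles of $\eta^{\vp_-}$ form a background with top priority. The dynamics is then (\ref{rule}).

\subsection{Statement of the Results}

Let $N_n$ be the number of distinct classes in $(\vp_-,\vp_+]$ found on the sites $1,\dots,n$. The class of a typical particle has a continuous distribution, so independent classes would give $N_n$ of order $n$.

The pair $(\eta^\vp,\eta^{\vp+\delta})$ is a stationary two-species system. The fraction of its second-class particles whose successor is more than $n$ sites away is
\[
G_{\vp,\delta}(n)=\frac{\P(\text{site 0 holds a second-class particle and sites $1,\dots,n$ hold none})}{\rho(\vp+\delta)-\rho(\vp)}\;.
\]
Without attraction this would tend to 1 as $\delta\to0$.

\medskip\noindent{\bf Theorem.} {\it For every rate (\ref{rates}) and every multispecies stationary state the following hold.
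\begin{enumerate}
\item[(a)] There are constants $c,C>0$ such that, for all $n\ge1$,
\begin{equation}\label{main}
c\,n^{1/2}\le \E N_n\le C\,n^{39/40}\;.
\end{equation}
\item[(b)] Almost surely, every class in $(\vp_-,\vp_+]$ which occurs at all occurs at infinitely many sites, both to the left and to the right.
\item[(c)] For Lebesgue almost every $\vp$ there is a finite $C(\vp)$ such that
\begin{equation}\label{bound}
G_{\vp,\delta}(n)\le C(\vp)\,n^{-1/41}\qquad\text{for all } n\ge1,\ 0<\delta\le\vp_+-\vp\;.
\end{equation}
\end{enumerate}}

Below, $c$ and $C$ denote positive constants which depend only on $g$ and $\vp_\pm$ and may change from line to line.

\subsection{Height Functions and the Constant Rate Case}

We describe a configuration by a nonincreasing integer function $h$ with $\eta(x)=h(x-1)-h(x)$, where $h(x)$ is a counter of departures from $x$. A ring at $x$ with mark $k$ increases $h(x)$ by one if $h(x-1)-h(x)\ge k$. Let $\Phi f$ be the height function at time $T$ started from $f$. Inspection of a single ring shows that $\Phi$ commutes with adding constants, preserves the order of height functions, and preserves the sitewise order of configurations.

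The value $\Phi f(x)$ depends only on the initial heights and the rings in an interval $[x-D,x]$, where $D$ is Poisson with mean $T$. To find $D$, go backwards in time from $(x,T)$ and step left whenever the current site rings.

Let $w_y$ equal $+\infty$ to the left of $y$ and $0$ elsewhere, so that the sites up to $y$ hold infinitely many particles. For $y\le x$ put
\[
L(y,x)=\Phi w_y(x)\;.
\]
This kernel is a function of the clocks and marks alone. The difference $L(y,x)-L(y,x')$ counts the particles in $(x,x']$ at time $T$. The configurations of the $w_y$ increase with $y$, so
\begin{equation}\label{monge}
[L(y',x)-L(y',x')]-[L(y,x)-L(y,x')]\ge0\qquad\text{for } y\le y'\le x\le x'\;.
\end{equation}
The left side is an additive function of the rectangle $[y,y']\times[x,x']$. Also $f\le f(y)+w_y$, whence
\begin{equation}\label{upper}
\Phi f(x)\le f(y)+L(y,x)\qquad\text{for } y\le x\;.
\end{equation}

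In the constant rate case $\gamma_1=1$, a ring replaces $h(x)$ by $\min\{h(x)+1,h(x-1)\}$. Then $\Phi$ commutes with minima and (\ref{upper}) is an equality for the best $y$. This is Sepp\"al\"ainen's variational coupling \cite{Sepp}.

For other rates it fails. For example, take two profiles with $(h(x-1),h(x))=(2,0)$ and $(1,1)$. A ring with mark 2 turns them into $(2,1)$ and $(1,1)$, but leaves their minimum $(1,0)$ unchanged.

\section{An Approximate Variational Formula}

We now show that this failure is at most logarithmic. In sections 3--5 the time $T$ is large, and
\[
K=\lceil(\log T)^4\rceil,\qquad \tau=T^{1/360},\qquad W=\lceil\tau^{241}\rceil\;.
\]
Thus $W$ is slightly larger than $T^{2/3}$. A quantity is \emph{negligible} if it is $O(T^{-A})$ for every $A$, uniformly over sites and over fugacities in a compact subinterval of $(0,1)$.

\subsection{The Minimum of Two Profiles}\label{sec:two}

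Let $f^-,f^+$ be deterministic finite height functions whose configurations satisfy $\eta^-\le\eta^+$, and let $f=\min\{f^-,f^+\}$. We claim that
\begin{equation}\label{two}
\P\big(\Phi f(x)\le\min\{\Phi f^-(x),\Phi f^+(x)\}-m\big)\le2q^m\qquad\text{for } m\ge0\;.
\end{equation}
This is a form of the geometric bound on second-class labels in \cite{BKS}. Comparisons with logarithmic errors are also used for exclusion in \cite{ACH}. We give a direct proof.

Let $h^-,h,h^+$ be the three evolving height functions, and put $u=h-h^-$ and $U=h^+-h^-$. Initially $U$ is nonincreasing and $u=\min\{0,U\}$. So the configuration of $h$ lies between those of $h^-$ and $h^+$, and it stays between them.

Condition on the ring times and discard the rings outside $[x-D,x]$. Finitely many remain. Condition further on the trajectories of $h^\pm$, and call this information $\mathcal G$. Given $\mathcal G$ the marks are independent, each being restricted to one of the ranges
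\[
k\le\eta^-(z),\qquad \eta^-(z)<k\le\eta^+(z),\qquad k>\eta^+(z),
\]
where $z$ is the site that rings. We show by induction over the rings that
\begin{equation}\label{ind}
\E[q^{u(z)}\mid\mathcal G]\le1+q^{U(z)}\qquad\text{for all } z\;.
\end{equation}

This holds initially. A mark in the first or third range changes neither $u$ nor $U$. For a mark in the second range, write $d=U(z-1)-U(z)\ge1$ and $j=u(z-1)-u(z)$. Then $U(z)$ increases by one, and $u(z)$ increases by one with conditional probability
\[
\frac{\sum_{i=1}^j\gamma_{\eta^-(z)+i}}{\sum_{i=1}^d\gamma_{\eta^-(z)+i}}\ge\frac{1-q^j}{1-q^d}\;.
\]
The inequality holds because $\gamma_kq^{-k}$ is nonincreasing. Put $\lambda=(1-q)/(1-q^d)\in(0,1]$, which is determined by $\mathcal G$. Given also the earlier marks, the mean of the new value of $q^{u(z)}$ is at most
\[
(1-\lambda)q^{u(z)}+\lambda q^{u(z-1)}\;.
\]
The new value of $q^{U(z)}$ equals $(1-\lambda)q^{U(z)}+\lambda q^{U(z-1)}$ exactly. Hence (\ref{ind}) is preserved. It gives $\E q^{u(x)-\min\{0,U(x)\}}\le2$ at time $T$, and (\ref{two}) follows by Markov's inequality.

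\subsection{General Profiles}

For any finite $f$ independent of the clocks and marks, we have
\begin{equation}\label{var}
\Phi f(x)\ge\min_{y\le x}\{f(y)+L(y,x)\}-K
\end{equation}
outside an event of negligible probability, uniformly in $f$.

To see this, condition on $f$ and put $f_{a,b}=\min_{a\le y\le b}\{f(y)+w_y\}$. This function is infinite to the left of $a$, equals $f$ on $[a,b]$, and is constant to the right of $b$. For $a\le b<b'$ we have $f_{a,b'}=\min\{f_{a,b},f_{b+1,b'}\}$, and the configuration of $f_{a,b}$ lies below that of $f_{b+1,b'}$. So (\ref{two}) applies to this pair at any $x\ge b'$. To be precise, we first replace the infinite occupation numbers by a large integer, and then let that integer tend to infinity. The heights at $(x,T)$ are eventually constant in this limit.

Choose $j$ with $4T\le2^j<8T$. Except with exponentially small probability $D<2^j$, and then $\Phi f(x)=\Phi f_{x-2^j+1,x}(x)$. Halve the interval $[x-2^j+1,x]$ repeatedly down to single sites. The probability that any of the fewer than $8T$ halvings loses more than $(\log T)^2$ is at most $16Tq^{(\log T)^2}$, which is negligible. Otherwise the total loss is at most $j(\log T)^2\le K$. This proves (\ref{var}).

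\section{Exit Points of the Stationary Process}

In this section $f$ is the height function of a configuration with law $\nu_\vp$, independent of the clocks and marks, and $v=v(\vp)$. Let $e(x)$ be the leftmost minimiser of $f(y)+L(y,x)$ over $y\le x$. It exists because $f(y)\to\infty$ as $y\to-\infty$. We call $x$ \emph{regular} if (\ref{var}) holds and
\begin{equation}\label{loc}
|e(x)-(x-vT)|\le W\;.
\end{equation}
An \emph{exit point} is a site $e(x)$ with $x$ regular. We first locate the exit points, and then prepare two estimates which limit their number.

\subsection{Location of the Exit Points}

We claim that a given $x$ is regular except with negligible probability. We use the exponential identity of Rains \cite{Rains} in the manner of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. For its use in exclusion see \cite{LS}.

Fix $0\le x\le CT$. Consider an initial configuration with fugacity $e^\alpha$ on the sites $y\le0$ and $e^\beta$ on the sites $y>0$, normalised to height 0 at the origin. Let $H(\alpha,\beta)$ be the height at $(x,T)$. With $\Psi(\theta)=Te^\theta-x\log Z(e^\theta)$ we have
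\begin{equation}\label{rains}
\E\,e^{(\beta-\alpha)H(\alpha,\beta)}\le e^{\Psi(\beta)-\Psi(\alpha)}\;.
\end{equation}

Indeed, keep only the sites in $(-n,x]$ and feed them by Poisson arrivals of rate $e^\alpha$. Let $\Sigma$ be the initial number of particles in $(-n,0]$ plus the number of arrivals. Let $\Sigma'$ be the number in $(-n,x]$ at time $T$. The height at $(x,T)$ is $\Sigma-\Sigma'$. With respect to the stationary system with parameter $e^\beta$, this system has density
\[
e^{(\alpha-\beta)\Sigma}\,\big(Z(e^\beta)/Z(e^\alpha)\big)^n\,e^{(e^\beta-e^\alpha)T}\;.
\]
In the stationary system $\E e^{(\alpha-\beta)\Sigma'}=(Z(e^\alpha)/Z(e^\beta))^{n+x}$. So (\ref{rains}) is an equality for the truncated system. For large $n$ the truncation does not affect the height at $(x,T)$, and Fatou's lemma gives (\ref{rains}).

Couple all these initial configurations monotonically. Let $M_-(\alpha)$ and $M_+(\beta)$ be the minima of the expression in (\ref{var}) over $y\le0$ and over $0\le y\le x$. Then $M_-$ is nondecreasing and $M_+$ is nonincreasing. Put $\theta=\log\vp$, and note that $\Psi''(\theta)=\sigma^2(vT-x)$ and $|\Psi'''|\le CT$ near $\theta$.

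The law of $x-e(x)$ does not depend on $x$. To bound $\P(x-e(x)<vT-W)$ we may therefore take $x=\lfloor vT-W\rfloor$ and bound $\P(e(x)\ge0)$. On this event, for $s>0$,
\[
M_+(\theta+s)\le M_+(\theta)\le M_-(\theta)\le M_-(\theta+2s)\;.
\]
By (\ref{upper}) and (\ref{var}), both $H(\theta,\theta+s)$ and $H(\theta+2s,\theta+s)$ then lie in $[M_+(\theta+s)-K,M_+(\theta+s)]$, apart from a negligible event. The Cauchy--Schwarz inequality and (\ref{rains}) now give, up to a negligible term,
\begin{align*}
\P(e(x)\ge0)&\le e^{sK/2}\,\E\exp\Big(\frac s2\big[H(\theta,\theta+s)-H(\theta+2s,\theta+s)\big]\Big)\\
&\le\exp\Big(\frac{sK}2-\frac12\big[\Psi(\theta)-2\Psi(\theta+s)+\Psi(\theta+2s)\big]\Big)\;.
\end{align*}
Take $s$ to be a small constant times $W/T$. Then $\Psi''\ge cW$ on $[\theta,\theta+2s]$, so the bound is $Ce^{-cW^3/T^2}$, which is negligible.

For the other side take $x=\lceil vT+W\rceil$. If $e(x)\le0$ then $M_-(\theta-s)\le M_+(\theta)\le M_+(\theta-2s)$. We apply the same argument to $H(\theta-s,\theta)-H(\theta-s,\theta-2s)$. The resulting exponent is
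\[
\tfrac12 sK+\tfrac12[\Psi(\theta)-2\Psi(\theta-s)+\Psi(\theta-2s)]\;,
\]
and now $\Psi''\le-cW$. This proves the claim.

\subsection{Blocks on which the Kernel Nearly Separates}\label{sec:blocks}

Let $I=[y,y+\ell)$ be a block of sites with $\ell\le W$. Put $z_\pm=\lfloor vT\rfloor\pm3W$ and $x_\pm=y+z_\pm$. Define
\[
\Delta(I)=[L(y+\ell,x_-)-L(y+\ell,x_+)]-[L(y,x_-)-L(y,x_+)]\;.
\]
This is a nonnegative integer which depends only on the clocks and marks.

If $x$ is regular and $e(x)\in I$, then $x_-\le x\le x_+$. By (\ref{monge}) and additivity, $L(z,x)-L(z,x_-)$ varies by at most $\Delta(I)$ as $z$ runs over $I$. Hence
\begin{equation}\label{near}
f(e)+L(e,x_-)\le\min_{z\in I}\{f(z)+L(z,x_-)\}+\Delta(I)\qquad\text{for every exit point } e\in I\;.
\end{equation}
If $\Delta(I)=0$, an exit point in $I$ must be the leftmost minimiser on the right side. In that case $I$ holds at most one exit point.

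We shall need the estimate
\begin{equation}\label{meanD}
\E\Delta(I)\le C\ell W/T\le C\ell\,\tau^{-119}\;.
\end{equation}
To prove it, let $\pi(z)=\E[L(0,z-1)-L(0,z)]$. This is nonincreasing, by (\ref{monge}) and translation invariance, and
\[
\E\Delta(I)=\sum_{z_--\ell<z\le z_-}\pi(z)-\sum_{z_+-\ell<z\le z_+}\pi(z)\;.
\]
So it is enough to show that $|\pi(z)-\rho(\vp)|\le CW/T$ whenever $|z-vT|\le5W$. For this we compare with stationary processes, as in \cite{CP}.

Choose $\vp'$ with $v(\vp')T=z-3W$. Since $v'<0$, we have $|\vp'-\vp|\le CW/T$. Let $f'$ be a stationary height function with fugacity $\vp'$, and put $x=z-W$. If $x$ is regular for $f'$, its exit point $e$ is nonnegative. Then (\ref{var}), (\ref{upper}) and (\ref{monge}) give
\[
\Phi f'(x)-\Phi f'(z)\ge L(e,x)-L(e,z)-K\ge L(0,x)-L(0,z)-K\;.
\]
Both differences of heights have second moments at most $CT^2$, so the irregular event contributes a negligible amount to their means. Therefore $W\rho(\vp')\ge W\pi(z)-K-1$.

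Next choose $\vp'$ with $v(\vp')T=z+3W$, and put $x=z+W$. Now $e\le0$, and in the same way
\[
\Phi f'(z)-\Phi f'(x)\le L(0,z)-L(0,x)+K\;.
\]
This gives $W\rho(\vp')\le W\pi(z)+K+1$. Since $K/W\le W/T$, the two bounds prove (\ref{meanD}).

\subsection{Near Minima of a Random Walk}\label{sec:iso}

In view of (\ref{near}), we want to know that the near minima of $f$ plus an independent function are concentrated in a few places. The following statement is in the spirit of the isolation estimates of \cite{BV}.

\emph{Let $m\ge1$ and $\ell\ge m^2\tau$ be integers. Let $I$ be an interval of at most $T$ sites, divided into blocks of length $\ell$, and let $\psi$ be a real function on $I$ independent of $f$. There is an absolute constant $p$ such that, with probability at least $1-CT^{-2}$, the set}
\begin{equation}\label{iso}
\{z\in I:\ f(z)+\psi(z)\le\min_I(f+\psi)+m\}
\end{equation}
\emph{meets at most $2p$ of the blocks.}

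For the proof we condition on $\psi$. If (\ref{iso}) meets more than $2p$ blocks, it meets at least $p$ blocks of the same parity. List the blocks of one parity as $I_1,I_2,\dots$ and condition on the occupation numbers in them. Let $S_i$ be the number of particles between $I_{i-1}$ and $I_i$. The $S_i$ are independent, and up to a common constant
\[
V_i:=\min_{I_i}(f+\psi)=c_i-S_2-\dots-S_i
\]
with known $c_i$. Write $V_*=\min_iV_i$ and $\rho=\rho(\vp)$. Apart from a negligible event, $|S_i-\rho\ell|\le\sqrt\ell\log T$ for all $i$. Let $\mathcal S$ be the set of sequences $S=(S_i)$ which satisfy this bound and have at least $p$ indices with $V_i\le V_*+m$. We must bound $\P(\mathcal S)$.

For $n$ near $\rho\ell$, tilt the fugacity so that the mean of $S_i$ becomes $n$. The local limit theorem then shows that $\P(S_i=n)$ lies within constant factors of $\ell^{-1/2}e^{-\ell J(n/\ell)}$. Here $J$ is the smooth rate function, with $J(\rho)=J'(\rho)=0$. Consequently
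\begin{equation}\label{ratio}
\P(S_i=n+s)\ge c\,\P(S_i=n)\qquad\text{if } |n-\rho\ell|\le\sqrt\ell\log T,\quad 0\le s\le\sqrt\ell/\log T\;.
\end{equation}

Given $S\in\mathcal S$, let $i_1<\dots<i_p$ be the last $p$ indices with $V_i\le V_*+m$. Choose $s_2,\dots,s_p$ from $\{3m,6m,\dots,3mQ\}$, where
\[
Q=\lfloor\sqrt\ell/(3m\log T)\rfloor\ge\tau^{1/3}\;.
\]
Add $s_j$ to $S_{i_j}$ for $j=2,\dots,p$. This gives a new sequence $S'$, with values
\[
V'_i=V_i-\sum_{j\ge2:\,i_j\le i}s_j\;.
\]

We can recover all the data from $S'$. Put $i_{p+1}=\infty$. For $j\ge2$, the index $i_j$ is the unique minimiser of $V'$ over $i<i_{j+1}$. Earlier indices lose because $s_j>m$, and later ones lose because they have $V_i>V_*+m$. This determines $i_p,\dots,i_2$ in turn. Moreover $\min_{i<i_j}V'_i-V'_{i_j}$ differs from $s_j$ by at most $m$, which determines $s_j$.

Thus the map $(S,s_2,\dots,s_p)\mapsto S'$ is injective. By (\ref{ratio}), $(cQ)^{p-1}\P(\mathcal S)\le1$. Any fixed $p$ with $\tau^{(p-1)/3}\ge T^2$, such as $p=2161$, proves the statement.

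\section{Segregation of Neighbouring Classes}

We now take three members of a multispecies stationary state,
\[
\eta^1=\eta^{\vp-\delta},\qquad\eta^2=\eta^\vp,\qquad\eta^3=\eta^{\vp+\delta}\;.
\]
The particles of $\eta^2-\eta^1$ are called red and those of $\eta^3-\eta^2$ blue. The result of this section is
\begin{equation}\label{seg}
\P(\text{the sites $1,\dots,n$ hold both a red and a blue particle})\le Cn\,\delta^{40/39}\;.
\end{equation}
What matters is that the exponent exceeds 1. We may assume that $\delta$ is small, and we choose
\[
T=\delta^{-2},\qquad\text{so that}\quad\delta=\tau^{-180}\;.
\]

The argument has three steps. In time $T$ a red particle overtakes only $O(1)$ blue ones on average. Exit points are much rarer than red particles. Finally, a red particle must overtake nearly all the blue ones between it and the next exit point. So there can be few of these.

\subsection{Counters and the Rate of Overtaking}

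Let $h^1_t,h^2_t,h^3_t$ be the three height functions, and define the counters
\[
R_t=h^1_t-h^2_t,\qquad B_t=h^2_t-h^3_t\;.
\]
Their increments at $x$ are the numbers $r(x)$ and $b(x)$ of red and blue particles there. By the law of large numbers for the marginals, both counters tend to $\pm\infty$ as $x\to\pm\infty$. Label the red particles in order by $X_i(t)=\min\{x:R_t(x)\ge i\}$, and put
\[
X_i=X_i(0),\qquad Y_i=B_0(X_i),\qquad O_i=B_T(X_i(T))-Y_i\;.
\]
Thus $O_i$ is the net number of blue particles overtaken by the $i$th red one.

For a translation covariant quantity $F_i$ attached to the red particles, write
\[
\langle F_i\rangle=\E\sum_{i:\,X_i=0}F_i
\]
for its mean per site. By translation invariance (mass transport), this is unchanged if $F_i$ is replaced by $F_{i+j}$, or if the condition $X_i=0$ is replaced by $X_i(t)=0$. In particular,
\begin{equation}\label{dens}
\langle1\rangle\le C\delta,\qquad\langle Y_{i+1}-Y_i\rangle=\E b(0)\le C\delta\;.
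\end{equation}

Red and blue particles leave $x$ at rates
\[
\hat r(x)=g(\eta^2(x))-g(\eta^1(x)),\qquad\hat b(x)=g(\eta^3(x))-g(\eta^2(x))\;.
\]
Both rates are at most 1 and have mean $\delta$. When the $i$th red particle jumps from $x$, the value $B_t(X_i(t))$ increases by $b(x+1)$. When a blue particle jumps from $x$, this value decreases by one for each red particle at $x$. By stationarity,
\[
\langle O_i\rangle=\Omega T,\qquad\Omega=\E[\hat r(0)b(1)]-\E[\hat b(0)r(0)]\;.
\]

Although $\Omega$ involves the unknown joint measure, it can be computed. The mean of $\sum_{1\le y\le x\le n}b(y)r(x)$ is constant in time. Jumps contribute $n\Omega$ to its rate of change, apart from red particles leaving $n$ and blue particles entering at 1. Hence
\[
n\Omega=\E\Big[\hat r(n)\sum_{y=1}^nb(y)\Big]-\E\Big[\hat b(0)\sum_{x=1}^nr(x)\Big]\;.
\]
Divide by $n$ and let $n\to\infty$. Each sum is a difference of two sums of independent variables, so the law of large numbers in $L^1$ applies. We obtain $\Omega=\delta\,[\rho(\vp+\delta)-2\rho(\vp)+\rho(\vp-\delta)]$, and therefore
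\begin{equation}\label{over}
\langle O_i\rangle\le C\delta^3T=C\delta\;.
\end{equation}

\subsection{Gaps which Contain an Exit Point}

From now on regular sites and exit points refer to $f=h^2_0$. The intervals $[X_i,X_{i+1})$ are called gaps. They are disjoint, and some may be empty. Put $\xi_i=1$ if the $i$th gap contains an exit point, and $\xi_i=0$ otherwise. We shall prove that
\begin{equation}\label{gaps}
\langle\xi_i\rangle\le C\delta\,\tau^{-10}\;.
\end{equation}

We use three scales. Put
\[
m_0=\lceil\tau^{81}\rceil,\qquad m_1=\lceil\tau^{54}\rceil,\qquad m_2=0\;.
\]
Let $\ell_0,\ell_1,\ell_2$ be the smallest powers of two which are at least $\tau^{190}$, $m_0^2\tau$ and $m_1^2\tau$ respectively. They are of order $\tau^{190}$, $\tau^{163}$ and $\tau^{109}$. Divide $I^0=[0,\ell_0)$ into blocks of length $\ell_1$, and divide these into blocks of length $\ell_2$.

Call a block of length $\ell_j$ \emph{heavy} if $\Delta>m_j$, and \emph{light} otherwise. By (\ref{meanD}), the means of $\Delta$ at the three scales are at most $C\tau^{71}$, $C\tau^{44}$ and $C\tau^{-10}$. So each block is heavy with probability at most $C\tau^{-10}$.

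Whether a block is heavy depends only on the clocks and marks, which are independent of the initial positions of the red particles. The mean number of red particles of $I^0$ which lie in a heavy block of any scale is therefore at most
\begin{equation}\label{heavy}
C\delta\,\ell_0\,\tau^{-10}\;.
\end{equation}
This independence is the reason why we need no information about the environment seen by a red particle.

Apply section \ref{sec:iso} to $I^0$ with $(m,\ell)=(m_0,\ell_1)$, and to each of its blocks of length $\ell_1$ with $(m,\ell)=(m_1,\ell_2)$. In each case take $\psi=L(\cdot,x_-)$, with the $x_-$ belonging to that interval. The probability that any of these applications fails is at most $C\ell_0T^{-2}$. At most $\ell_0$ nonempty gaps begin in $I^0$, so failure contributes $O(1)$ to the mean of $\sum_{X_i\in I^0}\xi_i$. Suppose now that none fails.

If $I^0$ is light, \emph{select} its blocks of length $\ell_1$ which hold an exit point. By (\ref{near}) there are at most $2p$ of them. Inside each light selected block, select the blocks of length $\ell_2$ which hold an exit point. Altogether there are at most $4p^2$ of these. By section \ref{sec:blocks}, each light one holds only one exit point.

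Consider a gap which contains an exit point $e$, and whose left end $X_i\in I^0$ lies in no heavy block. If $e\notin I^0$, the gap contains the site $\ell_0$. If $e\in I^0$, then either the gap contains the left end of a selected block, or $X_i$ and $e$ lie in the same light selected block of length $\ell_2$. Since gaps are disjoint, there are at most $1+2p+8p^2$ gaps of this kind. Adding (\ref{heavy}), we find
\[
\ell_0\langle\xi_i\rangle\le C+C\delta\,\ell_0\,\tau^{-10}\;.
\]
As $1/\ell_0\le\delta\tau^{-10}$, this proves (\ref{gaps}).

\subsection{Proof of the Segregation Estimate}

Suppose that $x=X_i(T)$ is regular, and put $e=e(x)$. Apply (\ref{var}) to $h^2$, and apply (\ref{upper}) with $y=e$ to $h^1$ and $h^3$. The kernel cancels, leaving
\[
R_T(x)\le R_0(e)+K,\qquad B_T(x)\ge B_0(e)-K\;.
\]
Since $R_T(x)\ge i$, we deduce that
\begin{equation}\label{key}
e\ge X_{i-K},\qquad O_i\ge B_0(e)-Y_i-K\;.
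\end{equation}

The density of red particles for which $X_i(T)$ is not regular equals the mean of $r(0)$ at time $T$ on the event that $0$ is not regular. By the Cauchy--Schwarz inequality it is negligible.

We first bound the negative part $O_i^-$. When $X_i(T)$ is regular, (\ref{key}) gives $O_i^-\le Y_i-Y_{i-K}+K$. In all cases $O_i^-$ is at most the number of rings at the current site of the particle, which, given the initial state, is Poisson with mean $T$. So the irregular case contributes a negligible amount, again by Cauchy--Schwarz. By (\ref{dens}) we obtain $\langle O_i^-\rangle\le CK\delta$, and then (\ref{over}) gives
\begin{equation}\label{plus}
\langle O_i^+\rangle\le CK\delta\;.
\end{equation}

Now put $\chi_i=1$ if $(X_i,X_{i+1}]$ holds a blue particle at time 0, and $\chi_i=0$ otherwise. Let $M=\lceil\tau^5\rceil$. Suppose that $X_i(T)$ is regular and that $\xi_{i-K}=\dots=\xi_{i+M-1}=0$. Then the first inequality in (\ref{key}) improves to $e\ge X_{i+M}$. The second gives
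\[
\chi_i+\dots+\chi_{i+M-1}\le Y_{i+M}-Y_i\le O_i^++K\;.
\]
In every other case the left side is at most $M$. Taking means per site and using (\ref{gaps}) and (\ref{plus}), we find
\[
M\langle\chi_i\rangle\le CK\delta+CM(M+K)\,\delta\,\tau^{-10}\le CK\delta\;,
\]
where the negligible term has been absorbed. Hence
\[
\langle\chi_i\rangle\le CK\delta^{1+1/36}\le C\delta^{40/39}\;.
\]

Finally, suppose that $[1,n]$ holds both colours, with a blue particle at $z$. Choose $i$ with $X_i<z\le X_{i+1}$. Then $\chi_i=1$, and at least one of $X_i,X_{i+1}$ lies in $[1,n]$. The probability in (\ref{seg}) is therefore at most $2n\langle\chi_i\rangle$, which completes the proof.

\section{The Hierarchy of Classes}

We now prove the three parts of the Theorem by subdividing the range of classes repeatedly.

\subsection{The Number of Classes}

Divide $(\vp_-,\vp_+]$ into $2^k$ equal half-open intervals. Let $N_n^{(k)}$ be the number of them which contain a class found on the sites $1,\dots,n$. Then $N_n^{(k)}\le2^k$, and $N_n^{(k)}$ increases to $N_n$. The difference $N_n^{(k+1)}-N_n^{(k)}$ counts the intervals of which both halves are represented. By (\ref{seg}) its mean is at most $Cn2^{-k/39}$. Summing over all finer levels gives
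\[
\E N_n\le2^k+Cn\,2^{-k/39}\qquad\text{for every } k\;.
\]
Choosing $2^k$ of order $n^{39/40}$ proves the upper bound in (\ref{main}).

For the lower bound, consider an interval of classes of length $An^{-1/2}$. The number of its particles on $n$ sites is a difference of two sums of independent variables. It has mean at least $cA\sqrt n$ and variance at most $Cn$. For a large constant $A$ it is therefore positive with probability at least $1/2$. For large $n$ there are at least $c\sqrt n$ disjoint intervals of this length, and small $n$ are covered by decreasing $c$. This proves part (a).

\subsection{Convoys and Bound States}

For a set $\mathcal A$ of classes, let $\mu_n(\mathcal A)$ be the mean number of classes in $\mathcal A$ which are present at site 0 and absent from the sites $1,\dots,n$. A class can be present at $x$ and absent from the next $n$ sites for at most one $x\in[1,n]$. Hence
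\begin{equation}\label{mu}
\mu_n((\vp_-,\vp_+])\le\E N_n/n\le Cn^{-1/40}\;.
\end{equation}
Letting $n\to\infty$, we see that almost surely no class has a rightmost occurrence. The same count with the directions reversed excludes a leftmost occurrence. This proves part (b).

If site 0 holds a second-class particle of the pair $(\eta^\vp,\eta^{\vp+\delta})$ and the sites $1,\dots,n$ hold none, then the class of that particle is counted by $\mu_n$. So
\[
G_{\vp,\delta}(n)\le C\,\mu_n((\vp,\vp+\delta])/\delta\;.
\]
By (\ref{mu}) and the Hardy--Littlewood maximal inequality for measures, the set of $\vp$ with $\sup_\delta G_{\vp,\delta}(n)>n^{-1/41}$ has Lebesgue measure at most $Cn^{1/41-1/40}$. This is summable along $n=2^j$, so almost every $\vp$ lies in only finitely many of these sets. Since $G_{\vp,\delta}(n)$ is at most 1 and nonincreasing in $n$, we obtain (\ref{bound}). This proves part (c).

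\section{Discussion}

We have shown that infinite convoys, and the binding of dilute second-class particles, occur throughout an infinite-dimensional family of zero-range processes. These effects therefore do not require integrability. In solvable models they are read off from a formula for the stationary measure. Here they follow from a balance between two facts: the single-species marginals fix the mean rate of overtaking, while the scarcity of exit points forces any mixed arrangement of two classes to produce many overtakings.

The result falls short of the solvable cases in two respects. The exponent $39/40$ is not optimal, and we expect $\E N_n$ to have the order $n^{1/2}$ of the lower bound. Also, (\ref{bound}) is obtained for almost every background density and not for every one, because the proof sums over all classes.

Beyond boundedness and concavity of $g$, the geometric decay in (\ref{rates}) was used only in section \ref{sec:two}. A substitute for (\ref{two}) would therefore be the natural route to other concave rates, such as $g(n)=n/(n+1)$. Exclusion processes with jumps beyond the nearest neighbour seem to need a further idea, since their height functions do not stay ordered.

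\end{document}
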